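# Dispersion-free fiber without the jointly Wiener assumption: autocorrelation, spectral broadening, and bounded capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramer computed the output autocorrelation of a dispersion-free fiber with distributed amplification, assuming that the accumulated noises at different times are jointly Wiener. He left open the removal of this assumption, both for the stochastic nonlinear Schrödinger equation (NLSE) and for his Raman model. We remove it at high launch power $P$. For the NLSE we find the leading term of the autocorrelation explicitly: it grows like $\sqrt P$, whereas the idealized formula decays exponentially. In both models the smallest possible output bandwidth is $\exp((c+o(1))P^{1/3})$ with an explicit $c$; the previous lower bound was $\sqrt P$. In the Raman model the capacity with a bandlimited receiver is bounded in $P$; the previous upper bound was $\frac12\log P$.

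## 1. Model and results

### 1.1 The model

Fix a length $L$, a Kerr coefficient $\gamma$, a noise power per unit length $K$ and a noise bandwidth $B$, all positive. Put $\kappa=2\gamma^2KL^3/3$ and $j=\sqrt{-1}$. Let $w$ be a circular complex Gaussian field with
$$E\,w(z,t)\overline{w(z',t')}=\min(z,z')\,\rho(t-t'),\qquad \rho(t)=\operatorname{sinc}(Bt).$$
For a real parameter $\mu$, define the field $U(z,t)$ by
$$U=qe^{j\phi},\qquad d\phi=\gamma|q|^2dz,\qquad dq=\sqrt K\,e^{-j\mu\phi}\,dw, \tag{1}$$
with $q(0,t)=U_0(t)$ and $\phi(0,t)=0$. For each $t$, $q$ is a Brownian motion in $z$. Hence the solution is global and the law of a single sample does not depend on $\mu$. Three cases occur in [1].

- **$\mu=0$** is the jointly Wiener idealization.
- **$\mu=1$** is the dispersion-free NLSE, $dU=j\gamma|U|^2U\,dz+\sqrt K\,dw$.
- **$\mu=1-2(1-\delta_m)\gamma_p/\gamma_s$** is the Raman model of [1, App. A], with noise of bandwidth $B$. The values given there, $\delta_m=0.2$ and $\gamma_s=0.95\gamma_p$, yield $\mu=-13/19$.

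A launch signal is any measurable random waveform $U_0$ on $[0,T]$ that is independent of $w$. Its mean power is $T^{-1}\int_0^TE|U_0|^2dt$. The conditional autocorrelation and the power received in a band of width $W$ are
$$A(t,t')=E\big[U(L,t)\overline{U(L,t')}\mid U_0\big],$$
$$\bar P_r(W)=\frac1T\int_{-W/2}^{W/2}E\Big|\int_0^TU(L,t)e^{-2\pi jft}dt\Big|^2df .$$
If the receiver adds white noise of density $N_0$, Shannon's formula gives [1, Sec. VIII]
$$\mathrm{Cap}(W,P)\le W\log_2\Big(1+\frac{\sup\bar P_r(W)}{WN_0}\Big), \tag{2}$$
where the supremum is over launch signals of mean power at most $P$.

### 1.2 Previous results

The one-sample law is due to Mecozzi [2]; see also [3, 4]. For $\mu=0$, Kramer [1, Thm. 1] found $A(t,t')$ in closed form. At fixed $|\rho|<1$ it decays exponentially in $P$. He deduced that

- $\bar P_r(W)=O(\sqrt P)$, with a leading coefficient proportional to $W/B$;
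- $\mathrm{Cap}(W,P)\le \frac W2\log_2P+O(1)$;
- the output bandwidth grows at least like $\sqrt P$.

He obtained a bounded capacity only for an artificial noise of infinite bandwidth and finite power [1, App. F]. He posed the NLSE and Raman cases as an open problem [1, Sec. IX].

I know of no later solution, or improvement of these high-power bounds. The bound $\log(1+\mathrm{SNR})$ holds for a discretized NLSE [5], and perturbative results such as [6] require $\kappa P\ll1$. See [7] for the general question of whether fiber capacity is bounded.

### 1.3 New results

From now on $\mu\ne0$. Constants may depend on $\gamma,K,L,B,\mu$ and on the fixed parameters of each statement. Let $J_n$ be the Bessel function, and define
$$G_\pm(\rho)=\sum_{n\ge1}\frac{J_{n\mp1}(n\rho)J_n(n\rho)}{n},\qquad \Phi(x)=\int_0^\infty k^2e^{-k^2+jkx}dk .$$

**Theorem 1 (NLSE autocorrelation).** Let $\mu=1$ and fix $\rho=\rho(t-t')\in(-1,1)$. Put $P=|U_0(t)|^2$, $P'=|U_0(t')|^2$ and $x_0=(P-P')/\sqrt{2KLP}$. As $P\to\infty$, uniformly in the launch phases and in bounded $x_0$,
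$$A(t,t')=\sqrt{\frac P{3\kappa}}\,\Big(G_+(\rho)\Phi(x_0)+G_-(\rho)\Phi(-x_0)+o(1)\Big).$$
For $P'=P$ the main term is $\sqrt{\pi P/(12\kappa)}\;\rho^{-1}\sum_{n\ge1}J_n(n\rho)^2/n$.

Let $\mathcal S(P,\rho)$ be the value of $A(t,t')$ when $U_0(t)=U_0(t')=\sqrt P$ and the noise correlation is $\rho$. This function controls all launch signals, because (Section 2.1)
$$|A(t,t')|^2\le\mathcal S(P,|\rho|)\,\mathcal S(P',|\rho|). \tag{3}$$
Define
$$\Omega(P)=\Lambda\,(3\mu^2\kappa P)^{1/3},\qquad \Lambda=\frac{3^{1/3}\Gamma(2/3)}{2^{4/3}\Gamma(1/3)}=0.2893\ldots$$

**Theorem 2 (sharp coherence threshold).** Fix $\eta\in(0,1)$. As $P\to\infty$, the following hold uniformly in $\rho\in[0,1]$.

- (a) If $\log\frac1{1-\rho}\ge2(1+\eta)\Omega(P)$, then $\mathcal S(P,\rho)=(1+o(1))P$.
- (b) If $\log\frac1{1-\rho}\le2(1-\eta)\Omega(P)$, then $\mathcal S(P,\rho)=O(P^{5/6})$. For $\mu=1$ it is $O(\sqrt P)$.

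**Theorem 3 (nonresonant case).** Let $1/\mu\notin\mathbb Z$ and fix $0<\alpha<1/3$. Then $\mathcal S(P,\rho)=O(P^{-N})$ for every $N$, uniformly over $\rho\ge0$ with $\log\frac1{1-\rho}\le P^\alpha$.

For $0<\theta<1$, let $W_\theta(P)$ be the infimum of those $W$ for which some launch signal of mean power exactly $P$, of any duration, has $\bar P_r(W)\ge\theta(P+KL)$.

**Corollary 4.** In (i) and (ii), the upper bounds hold for all $W,T,P$ and all launch signals of mean power at most $P$.

- (i) If $\mu=1$, then $\bar P_r(W)\le C\big(\sqrt P+\log^3(2+W/B)\big)$. The order $\sqrt P$ is attained at fixed $W$.
- (ii) If $1/\mu\notin\mathbb Z$, as in the Raman model, then $\bar P_r(W)\le C_\eta\log^{3+\eta}(2+W/B)$ for every $\eta>0$. By (2),
$$\sup_P\mathrm{Cap}(W,P)<\infty .$$
- (iii) For every $\mu\neq0$, $\;\log(W_\theta(P)/B)\sim\Omega(\theta P)$ as $P\to\infty$.

By (iii), the exponent $3$ in (i) and (ii) cannot be lowered.

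**Scope.** These are high-power results for the mathematical models (1), which ignore dispersion and out-of-band loss. I do not obtain a closed form at finite $P$. For $\mu=1$ and fixed $W$, the capacity bound is still $\frac W2\log_2P+O(1)$. What is new there is that it holds for the actual equation, and that the factor $W/B$ disappears from the power bound.

**Method and credit.** The mechanism is shear-induced chaos [8]. The constant $\Lambda$ is the Lyapunov exponent computed by Ariaratnam and Xie [9], which also governs the noisy Hopf normal form at large shear [10]. We use a two-point Lyapunov function in the spirit of [11], and a modified energy as in hypocoercivity [12]. The main tool is that Kepler's equation turns the limiting two-sample generator into a multiple of Kolmogorov's operator.

## 2. Preliminaries

### 2.1 Rescaling and positivity

Put $g=|\mu|\gamma KL^2/2$, $\nu=1/\mu$ and $\beta=\nu-1$. Measure $z$ in units of $L$. Let $u=\sqrt{2/(KL)}\,qe^{j\mu\phi}$ at time $t$, conjugated if $\mu<0$, and let $v$ be the same quantity at time $t'$. Then
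$$du=jg|u|^2u\,dz+dZ,\qquad dv=jg|v|^2v\,dz+dZ' .$$
Here $Z'=\rho Z+\sqrt{1-\rho^2}Z''$, and $Z,Z''$ are independent standard planar Brownian motions. Let $\mathcal L$ be the generator of $(u,v)$.

The rescaled output, or its conjugate, is $\hat u_z=u_z\exp(j\beta g\int_0^z|u|^2)$. For initial values $u,v$ set
$$H_z(u,v)=E\,\hat u_z\overline{\hat v_z},\qquad S_z(|u|)=H_z(u,u).$$
The function $H_z$ is invariant under simultaneous rotations. With $b=\sqrt{2P/(KL)}$ we have $\mathcal S(P,\rho)=\frac{KL}2S_1(b)$.

Let $F_n(u)$ be the $n$-th Wiener chaos component of $\hat u_z$ as a functional of $Z$. Mehler's formula gives
$$H_z(u,v)=\sum_{n\ge0}\rho^n\langle F_n(u),F_n(v)\rangle . \tag{4}$$
This proves (3). For $\rho\ge0$ it also shows that $H_z$ is a positive semidefinite kernel and that $S_z$ increases with $\rho$. The process $|u|$ is a two-dimensional Bessel process. The Markov property and Cauchy–Schwarz therefore give, for $\rho\geq 0$ and $0\le z\le1$,
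$$0\le S_z(b)\le b^2+2,\qquad S_1(b)\le E\,S_z(|b+Z_{1-z}|). \tag{5}$$

### 2.2 Coordinates

Let $0\le\rho<1$ and let $b$ be large. Define
$$\delta=1-\rho,\qquad \epsilon=(2gb)^{-1/3}=(3\mu^2\kappa P)^{-1/6},\qquad h=\log^2b,$$
so that $\Omega(P)=\Lambda\epsilon^{-2}$. We write $O(b^{-\infty})$ for a quantity that is $O(b^{-N})$ for every $N$. Use the variables
$$\xi=\frac{|u|^2-b^2}{2b},\quad \xi'=\frac{|v|^2-b^2}{2b},\quad x=\xi-\xi',\quad y=\frac x\epsilon,\quad \Delta=\arg u-\arg v,$$
with $\Delta$ continuous in $z$. Also put
$$R=|u||v|,\qquad a=1-\rho\cos\Delta,\qquad \tilde a=\frac R{b^2}a+\frac{(|u|-|v|)^2}{2b^2}.$$

By Itô's formula, $\xi$ has drift $1/b$, $x$ is a martingale, and $\Delta_z=\Delta_0+\epsilon^{-2}\int_0^zy+M_z$ for a local martingale $M$. The covariation rates are
$$\begin{gathered}(dx)^2=2\tilde a,\qquad (dM)^2=\frac{2b^2\tilde a}{R^2},\qquad dx\,dM=-\frac{2\rho x\sin\Delta}R,\\ (d\xi)^2=\frac{|u|^2}{b^2},\qquad d\xi\,dx=\tilde a+\frac xb,\qquad d\xi\,dM=-\frac{\rho|u|\sin\Delta}{b|v|}.\end{gathered} \tag{6}$$
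Hence, for $f=f(y,\Delta)$,
$$\epsilon^2\mathcal Lf=yf_\Delta+\tilde af_{yy}+\epsilon^2\frac{b^2\tilde a}{R^2}f_{\Delta\Delta}-\epsilon^2\frac{2\rho y\sin\Delta}Rf_{y\Delta}. \tag{7}$$

The limiting operator is $\mathcal G=y\partial_\Delta+a\partial_y^2$. With Kepler's substitution $\psi=\Delta-\rho\sin\Delta$ we have $d\psi=a\,d\Delta$, so
$$\mathcal G=a\,(y\partial_\psi+\partial_y^2). \tag{8}$$
Uniformly in $\rho$ and $|\Delta|\le\pi$, we have $|\psi|\asymp\delta|\Delta|+|\Delta|^3$ and
$$a\asymp\delta+\Delta^2\asymp\delta+|\psi|^{2/3}. \tag{9}$$

### 2.3 Localization

Let $\mathcal O=\{|\xi|,|\xi'|<3h\}$, and let $\tau$ be its exit time. In Sections 3 and 4 the process starts with $\xi=0$ and bounded $x$. By (6), $\Pr(\tau\le1)\le Ce^{-ch^2}=O(b^{-\infty})$. Write
$$[f]_z=E[f\text{ at position }z;\ \tau>z].$$

In $\mathcal O$ we have $\Xi:=(R-b^2)/b=\xi+\xi'+O(h^2/b)$, so $[\,|\Xi|\,]_z\le C$. Put
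$$d=\sqrt a+|y|,\qquad \bar d=\min(d,1),\qquad \langle y\rangle=\sqrt{1+y^2}.$$
In $\mathcal O$ we have $a/2\le\tilde a\le C\bar d^2$. Equations (6) and (7) then give
$$|\epsilon^2\mathcal Lf-\mathcal Gf|\le C\frac hb\,a|f_{yy}|+C\frac{h^2}{b^2}\bar d^2|D^2f|,\qquad (df)^2\le C\epsilon^{-2}\bar d^2|Df|^2, \tag{10}$$
where $D$ denotes derivatives in $(y,\Delta)$.

## 3. Proof of Theorem 1

Here $\beta=0$, and $x$ starts at $x_0$. Replacing $(v,Z')$ by $(-v,-Z')$ changes the signs of $\rho$ and $H$. Since $G_\pm$ are odd, we may assume $\rho\ge0$. In this section constants may depend on $\rho$.

**Step 1: a dual process.** Let $e_{m,k}=e^{j(m\Delta+ky)}$. Then
$$\mathcal Ge_{m,k}=m\,\partial_ke_{m,k}+k^2\Big(\frac\rho2e_{m+1,k}+\frac\rho2e_{m-1,k}-e_{m,k}\Big).$$
The right side is the generator of a killed process $(m_s,k_s)\in\mathbb Z\times\mathbb R$. It moves by $\dot k=m$, and events occur at rate $k^2$. At an event it is killed with probability $\delta$; otherwise $m$ jumps by $\pm1$ with equal probabilities. Write $\hat E,\hat P$ for its law and $s_\dagger$ for its lifetime.

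The number $n$ of events is geometric, and $|m_s|\le|m_0|+n$. Also $\hat E\int_0^{s_\dagger}k_s^2ds\le1/\delta$. From any state other than $(0,0)$ the lifetime is finite almost surely, since a jump exactly onto $(0,0)$ has probability zero. By Dynkin's formula,
$$\Psi_{m,k}(s)=\hat E_{m,k}[e_{m_s,k_s};\,s_\dagger>s]$$
solves $\partial_s\Psi=\mathcal G\Psi$. The bound on $m_s$ justifies differentiating under the expectation.

**Step 2: reduction to $\mathcal G$.** By (7), in $\mathcal O$,
$$(\epsilon^2\mathcal L-\mathcal G)e_{m,k}=-b^{-1}k^2\,\Xi\,a\,e_{m,k}+O\big(h^2b^{-2}(k^2+\epsilon^2m^2)\big).$$
Fix $(m,k)$. Let $0\le z_1<z_2\le1$ and $\bar s=(z_2-z_1)/\epsilon^2$. Let $Y$ be a random variable determined at position $z_1$, with $|Y|\le Ch$. Itô's formula for $\Psi_{m,k}((z_2-z)/\epsilon^2)$ gives
$$\begin{aligned}[Ye_{m,k}]_{z_2}={}&[Y\Psi_{m,k}(\bar s)]_{z_1}+O(h^3b^{-2})\\&-\frac1b\hat E\int_0^{\bar s\wedge s_\dagger}k_s^2\,[Y\Xi\,a\,e_{m_s,k_s}]_{z_2-\epsilon^2s}\,ds .\end{aligned} \tag{11}$$
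The last term is $O(h^2/b)$.

First take $z_1=z_2-\epsilon$ and $Y=\Xi_{z_1}1_{\tau>z_1}$. Since $[\,|\Xi-Y|\,]_{z_2}\le C\sqrt\epsilon$, for fixed $(m,k)\ne(0,0)$ we get
$$\sup_{1/2\le z\le1}|[\Xi e_{m,k}]_z|\le C\hat P_{m,k}(s_\dagger>1/\epsilon)+o(1)\longrightarrow0. \tag{12}$$

Next take $Y=1$, $z_1=0$, $z_2=1$ and $(m,k)=(1,0)$. The integrand in (11) is at most $Ck_s^2$. It tends to zero pointwise by (12), because $ae_{m,k}$ is a linear combination of $e_{m,k}$ and $e_{m\pm1,k}$. By dominated convergence the last term of (11) is $o(1/b)$. Since $u\bar v=(b^2+b\Xi)e_{1,0}$, one more use of (12) gives
$$H_1=b^2\,\Psi_{1,0}(\epsilon^{-2})\big|_{y=x_0/\epsilon,\ \Delta=\Delta_0}+o(b). \tag{13}$$

**Step 3: long survival.** Condition on $n$ and on the successive values $m^{(1)}=1,m^{(2)},\dots,m^{(n)}$ of $m$. Let $T_i$ be the length of the $i$-th holding interval. The integrals $E_i$ of $k^2$ over these intervals are independent standard exponentials. At the start of interval $i$,
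$$k^3/3=I_i:=\sum_{l<i}m^{(l)}E_l .$$

If $m^{(i)}\ne0$, then $T_i\le(12E_i)^{1/3}$, because $|k-k'|^3\le4|k^3-k'^3|$.

If $m^{(i)}=0$, then $T_i=E_i/k^2$. The sum $I_i$ contains $E_1$, so it has a density $f_i\le1$. Thus
$$\hat P(T_i>s)=\int_{\mathbb R}f_i(k^3/3)\,k^2e^{-sk^2}dk\le Cs^{-3/2}. \tag{14}$$
For two such indices $i<i'$, the pair $(I_i,I_{i'})$ has density at most $1$, because $m^{(i+1)}=\pm1$. Hence $\hat P(T_i>s,\ T_{i'}>s)\le Cs^{-3}$.

Therefore, outside an event of probability $O_n(\epsilon^4)$, at most one $T_i$ exceeds $\epsilon^{-4/3}$, and that interval has $m^{(i)}=0$. The formula in (14) also gives
$$\hat P\big(\epsilon^{-2}-n\epsilon^{-4/3}<T_i\le\epsilon^{-2}\big)=o(\epsilon^3).$$
Up to probability $o(\epsilon^3)$, survival to time $\epsilon^{-2}$ is thus the disjoint union of the events $\{T_i>\epsilon^{-2}\}$ with $m^{(i)}=0$. On the $i$-th event, that time lies in interval $i$. The conditional contribution to $\Psi_{1,0}$ is
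$$\sum_{i:\,m^{(i)}=0}\int f_i(k^3/3)\,k^2e^{-k^2/\epsilon^2+jkx_0/\epsilon}dk+o(\epsilon^3).$$

A union bound shows that the conditional survival probability is at most $Cn^{5/2}\epsilon^3$. So we may remove the conditioning by dominated convergence. With $G=\hat E\sum_{i:\,m^{(i)}=0}f_i$, we obtain
$$\Psi_{1,0}(\epsilon^{-2})=\epsilon^3\int_{\mathbb R}G(\epsilon^3k^3/3)\,k^2e^{-k^2+jkx_0}dk+o(\epsilon^3). \tag{15}$$

**Step 4: computing $G$.** In the clock $r=\int k^2ds$, the process $m$ is a killed random walk with event rate one. Put $I(r)=\int_0^rm$ and
$$F(\Delta)=\int_0^\infty\hat E\big[e^{j\omega I(r)+jm(r)\Delta};\text{ alive}\big]\,dr .$$
The Fourier transform $\int G(I)e^{j\omega I}dI$ is the mean of $F$ over $\Delta$.

The forward equation of the walk gives $aF-\omega F_\Delta=e^{j\Delta}$, that is, $F-\omega F_\psi=e^{j\Delta}/a$. By Bessel's integral,
$$\frac{e^{j\Delta}}a=\sum_{l\ne0}J_{l-1}(l\rho)e^{jl\psi},\qquad \frac1{2\pi}\int_0^{2\pi}e^{jl\psi}d\Delta=J_l(l\rho). \tag{16}$$
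So the Fourier transform of $G$ is $\sum_{l\ne0}J_{l-1}(l\rho)J_l(l\rho)/(1-j\omega l)$. The coefficients decay exponentially, by analyticity. Inverting, for almost every $I>0$,
$$G(\pm I)=\sum_{l\ge1}\frac{J_{l\mp1}(l\rho)J_l(l\rho)}l\,e^{-I/l}.$$
Hence $G(0\pm)=G_\pm(\rho)$. Insert this in (15) and (13), and use $\frac{KL}2b^2\epsilon^3=\sqrt{P/(3\kappa)}$.

The formula for $P'=P$ follows from $\Phi(0)=\sqrt\pi/4$ and $J_{l-1}(l\rho)+J_{l+1}(l\rho)=2J_l(l\rho)/\rho$. ∎

## 4. Proof of Theorem 2

The case $\rho=1$ is trivial. By monotonicity in $\rho$ we may assume $1/2\le\rho<1$. All constants are now uniform in $\rho$.

### 4.1 A Poisson equation

**Lemma 5.** There is a smooth real function $V(y,\Delta)$, $2\pi$-periodic in $\Delta$, with $\mathcal GV=-\cos\Delta$ and the following properties.

- (a) $V=\Lambda^{-1}\log(1/d)+O(1)$ for $|y|\le1$.
- (b) $V=-y^{-1}\sin\Delta+O(y^{-4})$ for $|y|\ge1$.
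- (c) $\bar d\,|DV|+\bar d^2|D^2V|\le C$ and $a|V_{yy}|\le C\langle y\rangle^{-2}$.

*Proof.* Let $\varphi(r)=\int_0^\infty e^{jrs-s^3/3}ds$. Integration by parts gives
$$\varphi''+jr\varphi=-1,\qquad |\varphi^{(l)}(r)|\le C_l\langle r\rangle^{-1-l}.$$
Hence $\varphi(r)=j/r+O(r^{-4})$. Also $\varphi(0)=3^{-2/3}\Gamma(1/3)$. Define
$$V=\frac2\rho\,\Re\sum_{n\ge1}J_n(n\rho)\,n^{-2/3}\varphi(n^{1/3}y)\,e^{jn\psi}.$$
The real part of (16), and its integral in $\psi$, are
$$\frac{\cos\Delta}a=\frac2\rho\sum_{n\ge1}J_n(n\rho)\cos n\psi,\qquad \sin\Delta=\frac2\rho\sum_{n\ge1}\frac{J_n(n\rho)}n\sin n\psi .$$
With (8), these give $\mathcal GV=-\cos\Delta$ and (b).

*Bessel estimates.* We use the following classical facts [13, Ch. VIII, especially §8.5]. For real $n>0$,
$$J_n(n\rho)=\frac1\pi\int_0^\pi e^{-nF(\vartheta,\rho)}d\vartheta,$$
where $F$ increases in $\vartheta$, decreases in $\rho\in(0,1]$, and satisfies
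$$F(0,\rho)=\operatorname{artanh}\sqrt{1-\rho^2}-\sqrt{1-\rho^2}\ge\delta^{3/2}/3 .$$
Moreover $J_n(n)=c_1n^{-1/3}+O(n^{-5/3})$ and $J_n'(n)=O(n^{-2/3})$, where $c_1=2^{1/3}3^{-2/3}/\Gamma(2/3)$.

Differentiating the integral and using $2F(\vartheta,\rho)\ge F(\vartheta,1)+F(0,\rho)$, we get
$$|\partial_n^iJ_n(n\rho)|\le C_i\,n^{-1/3-i}e^{-cn\delta^{3/2}}. \tag{17}$$
Bessel's equation shows that $rJ_n'(r)$ increases on $(0,n]$. Therefore
$$J_n(n\rho)=c_1n^{-1/3}\big(1+O(n^{-4/3}+n^{2/3}\delta)\big). \tag{18}$$

*Derivatives.* Take $|\Delta|\le\pi$ and $0\le k,l\le2$. Split the series for $\partial_\psi^k\partial_y^lV$ smoothly into dyadic blocks $n\asymp r^3$, with $r\in\{1,2^{1/3},2^{2/3},\dots\}$. Summation by parts three times, together with (17) and (9), bounds each block by
$$Cr^{3k+l}\langle ry\rangle^{-1-l}\langle r\sqrt a\rangle^{-9}. \tag{19}$$
Summing over $r$ gives
$$|\partial_y^lV|\le Cd^{-l}\quad(l\ge1),\qquad |\partial_\psi^k\partial_y^lV|\le Ca^{(1-3k)/2}d^{-1-l}\quad(k\ge1).$$
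Since $\partial_\Delta=a\partial_\psi$, it follows that $|\partial_y^lV_\Delta|\le Cd^{-1-l}$ and $|V_{\Delta\Delta}|\le C/(d\sqrt a)$.

These bounds prove (c), except for $V_{\Delta\Delta}$ in the region $|y|\ge\sqrt a$. There we differentiate the equation for $V$:
$$yV_{\Delta\Delta}=\sin\Delta-\rho\sin\Delta\,V_{yy}-aV_{yy\Delta}.$$
This gives $|V_{\Delta\Delta}|\le C(1+d^{-2})$, which completes (c).

*The logarithm.* Let $|y|\le1$. By (19), the blocks with $r\ge1/d$ contribute $O(1)$ to $V$. In the remaining blocks, (18) shows that the $n$-th term is
$$\frac{2c_1\varphi(0)}{\rho n}\Big(1+O\big(n^{-4/3}+n^{2/3}\delta+n^{1/3}|y|+n|\psi|\big)\Big).$$
The errors sum to $O(1)$, because $n\le Cd^{-3}$, $\delta\le d^2$ and $|\psi|\le Cd^3$. So $V=6c_1\varphi(0)\rho^{-1}\log(1/d)+O(1)$. Finally $6c_1\varphi(0)=1/\Lambda$ and $\delta\log(1/d)=O(1)$. This proves (a). ∎

Now start at $u=v=b$, so that $y_0=\Delta_0=0$. Then $\hat u\overline{\hat v}=Re^{j\nu\Delta-j\beta M}$, and $[\,|M|\,]_z\le C/b$ by (6). Hence
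$$S_z(b)=b^2[e^{j\nu\Delta}]_z+O(b). \tag{20}$$
By (10) and Lemma 5, in $\mathcal O$,
$$\epsilon^2\mathcal LV=-\cos\Delta+O\big(hb^{-1}\langle y\rangle^{-2}+h^2b^{-2}\big),\qquad (dV)^2\le C\epsilon^{-2}. \tag{21}$$
Put
$$z_*=\epsilon^2V(0,0)=\frac{\log(1/\delta)}{2\Omega(P)}+O(\epsilon^2).$$

### 4.2 Part (a)

The process $\epsilon^2V$ starts at $z_*\ge1+\eta-o(1)$. By (21), up to $\tau\wedge 1$ its drift is at least $-1-o(1)$ and its quadratic variation is $O(\epsilon^2)$. By Doob's inequality, with probability $1-o(1)$ we have $V\ge\eta/(2\epsilon^2)$ throughout $[0,1]$.

By Lemma 5, $d=o(1)$ throughout on this event. Since $\Delta$ is continuous and starts at $0$, also $\Delta=o(1)$. Now apply (20).

### 4.3 Part (b)

In Steps 1–3 we assume $z_*\le1-\eta$ and prove a bound averaged over $z$. Let $\chi\ge0$ be smooth, with integral one and support in $I=[1-\eta/2,\,1-\eta/4]$.

**Step 1: occupation estimates.** Let $f(y)$ satisfy $f''=\langle y\rangle^{-2}$ and $f(0)=f'(0)=0$, so that $0\le f\le2|y|$. Itô's formula and $E|y_{\tau\wedge1}|\le C/\epsilon$ give
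$$\int_0^1[a\langle y\rangle^{-2}]_z\,dz\le C\epsilon. \tag{22}$$

Now let $f(y,\Delta)$ be any function with $f$ and $D^2f$ bounded and $|f_{yy}|\le C\langle y\rangle^{-2}$. By (10), $\epsilon^2\mathcal Lf=yf_\Delta+O(a\langle y\rangle^{-2}+h^2b^{-2})$. For fixed $\omega\in C^1[0,1]$, Itô's formula for $\omega(z)f$ and (22) give
$$\int_0^1\omega(z)\,[yf_\Delta]_z\,dz=O(\epsilon). \tag{23}$$

Take $f=y\langle y\rangle^{-4}\sin\Delta$ and $\omega=1$. Since $1=a+\rho\cos\Delta$, (22) and (23) yield $\int_0^1[y^2\langle y\rangle^{-4}]_zdz\le C\epsilon$. With $Q=\bar d^2\langle y\rangle^{-2}$, we conclude that
$$\int_0^1[Q]_z\,dz\le C\epsilon. \tag{24}$$

**Step 2: escape from the diagonal.** Fix a smooth function $0\le\zeta\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For small constants $d_0,\lambda>0$ put
$$X=\zeta\big((a+y^2)/d_0^2\big)\,e^{\lambda V}.$$
Where $a+y^2\le d_0^2$ we have $\cos\Delta\ge1-2d_0^2$. There (21) gives
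$$\epsilon^2\mathcal LX\le\lambda X\big(-1+2d_0^2+C\lambda+o(1)\big).$$
Where $d_0^2\le a+y^2\le2d_0^2$, both $X$ and $\epsilon^2\mathcal LX$ are bounded and $Q$ is bounded below. Choose $d_0$ and $\lambda$ small in terms of $\eta$. Then, throughout $\mathcal O$,
$$\epsilon^2\mathcal LX\le-\lambda'X+CQ,\qquad \lambda'=(1-\eta/4)\lambda .$$
Since $X\ge0$, Itô's formula yields
$$[X]_z\le e^{(\lambda z_*-\lambda'z)/\epsilon^2}+C\epsilon^{-2}\int_0^ze^{-\lambda'(z-z')/\epsilon^2}[Q]_{z'}\,dz' .$$
For $z\in I$ the first term is at most $e^{-\lambda\eta/(4\epsilon^2)}$. So (24) gives $\int_I[X]_zdz\le C\epsilon$.

By Lemma 5(a,b), both $\langle y\rangle^{-2}$ and $|V+y\langle y\rangle^{-2}\sin\Delta|$ are at most $C(X+Q)$. Hence
$$\int_I\Big[\langle y\rangle^{-2}+\big|V+y\langle y\rangle^{-2}\sin\Delta\big|\Big]_zdz\le C\epsilon. \tag{25}$$

**Step 3: the averaged bound.** Take $f=y\langle y\rangle^{-2}e^{j\nu\Delta}$, for which $yf_\Delta=j\nu(1-\langle y\rangle^{-2})e^{j\nu\Delta}$. Then (20), (23) and (25) give
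$$\int\chi(z)S_z(b)\,dz\le Cb^2\epsilon\le Cb^{5/3}. \tag{26}$$

For $\mu=1$, apply (23) with $f=\langle y\rangle^{-2}\cos\Delta$ and $\omega=\chi'$. Together with (25), this gives $\int\chi'[V]_zdz=O(\epsilon)$. Now apply Itô's formula to $\chi(z)V$. The exit term is negligible, because $\|V\|_\infty\le C\epsilon^{-2}$. By (21) and (25),
$$\int\chi\,[\cos\Delta]_zdz=\epsilon^2\int\chi'[V]_zdz+O\big(\epsilon h/b+h^2/b^2\big)=O(1/b).$$
Since $S_z$ is real, (20) improves the right side of (26) to $Cb$.

**Step 4: removing the average.** For $z\in I$, the density of $Z_{1-z}$ is at most $4/\eta$ times the density of $Z_1$. By (5),
$$S_1(b)\le\frac4\eta\,E\int\chi(z)\,S_z(|b+Z_1|)\,dz .$$
The event $|Z_1|>h$ contributes $O(b^{-\infty})$. Under the hypothesis of (b), every amplitude within $h$ of $b$ satisfies $z_*\le1-\eta/2$ for large $b$. Running Steps 1–4 with $\eta/2$ in place of $\eta$ proves (b). ∎

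## 5. Proof of Theorem 3

Again assume $\rho\ge1/2$. Put $\ell=\log(2/\delta)$, so that $\epsilon^2\ell\le CP^{\alpha-1/3}$.

For $z>0$, interior parabolic regularity shows that $H$ is smooth. It solves the Feynman–Kac equation
$$\partial_zH=\mathcal L_\beta H,\qquad \mathcal L_\beta=\mathcal L+j\beta\epsilon^{-2}y .$$
For rotation-invariant functions, Lebesgue measure on $\mathbb C^2$ is a constant multiple of $d\xi\,dy\,d\Delta$. The drift is divergence-free, and the diffusion has constant Cartesian coefficients. So the transpose $\mathcal L_\beta^t$ is obtained by reversing the sign of $y\partial_\Delta$.

**Step 1: an energy inequality.** Write the smooth positive semidefinite kernel as $H_z(u,v)=\langle F(u),F(v)\rangle$, and put
$$N_z=\nabla_u\!\cdot\!\nabla_vH_z\big|_{u=v}=\|\nabla F\|^2\ge0 .$$
Regard $S_z$ and $N_z$ as functions of $\xi\ge-b/2$, and define
$$\mathcal E(z)=\int S_z\operatorname{sech}\xi\,d\xi,\qquad \mathcal N(z)=\int N_z\operatorname{sech}\xi\,d\xi .$$

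On the diagonal, the drift and potential terms vanish. So $\partial_zS=\frac12\nabla^2S-\delta N$, where $\nabla^2$ is the planar Laplacian. We have $|\nabla^2\operatorname{sech}\xi|\le C(1+|\xi|/b)\operatorname{sech}\xi$. With (5), this gives $\mathcal E\le Cb^2$ and
$$\mathcal E'\le C\mathcal E-\delta\mathcal N+O(b^{-\infty}). \tag{27}$$
To justify the integration by parts, cut off at large $\xi$ and use (5), with monotone convergence for the $N$ term.

Let $\varpi(\xi)=\zeta(\xi/h)\operatorname{sech}\xi$. For fixed $|x|\le2$ and $\Delta\in\mathbb R$,
$$\int|H|\,1_{|\xi|\le2h}\operatorname{sech}\xi\,d\xi\le C\mathcal E,\qquad \int|H-S|\,\varpi\,d\xi\le C\big(|x|+b|\Delta|\big)\sqrt{\mathcal E\mathcal N}. \tag{28}$$
The first bound follows from $|H|\le\sqrt{S(\xi)S(\xi-x)}$. For the second, join $u$ to $v$ by a circular arc and a radial segment. This gives
$$\|F(u)-F(v)\|\le Cb|\Delta|\sqrt{N(\xi)}+C|x|\int_0^1\sqrt{N(\xi-rx)}\,dr,$$
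and we apply Cauchy–Schwarz.

**Step 2: a test function.** Let $p_s(\psi,y)$ be Kolmogorov's kernel, the fundamental solution of $\partial_sp=-yp_\psi+p_{yy}$ started at the origin. It has the form $s^{-2}p_1(\psi s^{-3/2},ys^{-1/2})$, where $p_1$ is a nondegenerate Gaussian density.

Let $s_0=\delta/b$, and let $s_1$ be a large constant, chosen in Step 3. For $\Delta\in\mathbb R$ define
$$\Theta=\varpi(\xi)\,\zeta(\epsilon y)\,e^{j\beta\Delta}\int_{s_0}^{s_1}p_s(\psi,y)\,ds,\qquad \mathcal Q(z)=\epsilon^2\,\Re\int_{\mathbb R^3}H_z\Theta\,d\xi\,dy\,d\Delta .$$
As in (8),
$$(-y\partial_\Delta+j\beta y+a\partial_y^2)(e^{j\beta\Delta}p_s)=e^{j\beta\Delta}a\,\partial_sp_s .$$
Hence
$$\epsilon^2\mathcal L_\beta^t\Theta=\varpi\,\zeta(\epsilon y)\,e^{j\beta\Delta}a\,(p_{s_1}-p_{s_0})+\mathrm{Err}. \tag{29}$$
We claim that $|\mathrm{Err}|\le e(y,\Delta)\operatorname{sech}\xi$, where $\|e\|_{L^1(dy\,d\Delta)}=o(1)$.

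Write $\sigma=\delta+s$. Let $\tilde p_s$ be $p_s$ times a fixed polynomial in $\psi s^{-3/2}$ and $ys^{-1/2}$. By (9), extended periodically,
$$\int a^k|\tilde p_s|\,dy\,d\Delta=\int a^{k-1}|\tilde p_s|\,dy\,d\psi\le C\sigma^{k-1}\qquad(k\ge0,\ s\le s_1).$$
For $k<1$ this uses the local integrability of $|\psi|^{-2/3}$.

Thus $p_s$ has $L^1$ norm at most $C/\sigma$, and each operation multiplies this bound by a definite factor:

| Operation | $y$ | $\partial_y$ | $a$ | $\sin\Delta$ | $\partial_\Delta$ | $\partial_\Delta^2$ |
|---|---|---|---|---|---|---|
| Factor | $s^{1/2}$ | $s^{-1/2}$ | $\sigma$ | $\sigma^{1/2}$ | $\sigma s^{-3/2}$ | $\sigma^2s^{-3}$ |

On the support of $\Theta$ we have $|\tilde a-a|\le C(ha/b+\epsilon^2y^2/b^2)$ and $|\varpi'|+|\varpi''|\le C\operatorname{sech}\xi$. By (6) and (7), the terms of $\mathrm{Err}$ have the following factors:

| Term | Factor |
|---|---|
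| $(\tilde a-a)\partial_y^2$ | $hb^{-1}\sigma/s$ |
| the $\partial_\Delta^2$ and $\partial_y\partial_\Delta$ terms | $\epsilon^2b^{-2}(\sigma/s)^3$ |
| the $\partial_\xi\partial_y$ term, and the commutator of $a\partial_y^2$ with $\zeta(\epsilon y)$ | $\epsilon\sigma s^{-1/2}+\epsilon^2$ |
| the $\partial_\xi\partial_\Delta$ term | $\epsilon^2b^{-1}(\sigma/s)^{3/2}$ |
| the $\partial_\xi$ and $\partial_\xi^2$ terms | $\epsilon^2$ |

Integrate against $ds/\sigma$ over $[s_0,s_1]$, and use $\delta/s_0=b$. This gives
$$\|e\|_1\le C\big(hb^{-1}(\ell+\log b)+\epsilon+\epsilon^2\ell\big)=o(1),$$
as claimed. The bound on $\|p_s\|_1$ and (28) also give
$$|\mathcal Q|\le C_1\epsilon^2\ell\,\mathcal E. \tag{30}$$

**Step 3: the derivative of $\mathcal Q$.** The derivative $\mathcal Q'$ is the real part of the integral of $H$ against (29). By (28), the error term contributes $o(1)\mathcal E$.

*The term $p_{s_1}$.* Since $H$ is periodic, we may replace $p_{s_1}$ by $\sum_{i\in\mathbb Z}e^{2\pi j\beta i}p_{s_1}(\psi+2\pi i,y)$ on one period. Multiply this sum by $1-e^{2\pi j\beta}$ and shift the index. Its $L^1(dy\,d\psi)$ norm is then seen to be at most
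$$\frac{2\pi\|\partial_\psi p_{s_1}\|_1}{|1-e^{2\pi j\beta}|}\le Cs_1^{-3/2},$$
with $C$ independent of $s_1$. This is the only use of the hypothesis $1/\mu\notin\mathbb Z$. Choose $s_1$ so that this term contributes at most $\mathcal E/8$.

*The term $p_{s_0}$.* The measure $a\,p_{s_0}dy\,d\Delta$ is a probability measure. Since $|\Delta|\le|\psi|/\delta$, the mean of $|x|+b|\Delta|$ under it is at most $C\sqrt{\delta/b}$. In particular, the mean of $\zeta(x)e^{j\beta\Delta}$ is $1+o(1)$. Also $\int S\varpi\,d\xi\ge\mathcal E-Cb^2e^{-h}$. By (28), this term contributes at most
$$-(1-o(1))\mathcal E+C\sqrt{\delta\mathcal E\mathcal N/b}+O(b^{-\infty}).$$

Adding the three contributions, for large $b$,
$$\mathcal Q'\le-\tfrac12\mathcal E+C\delta\mathcal N/b+O(b^{-\infty}). \tag{31}$$

**Step 4: conclusion.** Put $\mathcal F=\mathcal E+\mathcal Q/(2C_1\epsilon^2\ell)$. By (30), $\mathcal E/2\le\mathcal F\le3\mathcal E/2$. Since $b\epsilon^2\to\infty$ and $\epsilon^2\ell\to0$, (27) and (31) give
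$$\mathcal F'\le-\frac c{\epsilon^2\ell}\,\mathcal F+O(b^{-\infty}).$$
Therefore $\mathcal E(1/2)\le Cb^2\exp(-cP^{1/3-\alpha})+O(b^{-\infty})=O(b^{-\infty})$.

The planar density of $b+Z_{1/2}$ is at most $e^{-(|u|-b)^2}\le C\operatorname{sech}\xi$, and the area element is $b\,d\xi\,d(\arg u)$. By (5), $S_1(b)\le Cb\,\mathcal E(1/2)=O(b^{-\infty})$. ∎

## 6. Proof of Corollary 4

For the upper bounds on $\bar P_r$ we may assume $W\ge B$. The probability density $k_W(t)=W\operatorname{sinc}^2(Wt)$ has Fourier transform $\hat k_W(f)=(1-|f|/W)_+$, and
$$\hat k_{W/2}\le1_{[-W/2,W/2]}\le2\hat k_W .$$
As in [1], we use the upper inequality. With (3) and $P_t=|U_0(t)|^2$, it gives
$$\bar P_r(W)\le\frac1T\int_0^TE\,\Pi(P_t)\,dt,\qquad \Pi(p)=2\int\mathcal S(p,|\rho(t)|)\,k_W(t)\,dt . \tag{32}$$

We always have $\Pi(p)\le2(p+KL)$. For large $p$, the lags $|t|\le KL/(Wp)$ contribute $O(1)$ to $\Pi(p)$. For the other lags, $1-|\rho(t)|\ge c\min(1,B^2t^2)$ gives
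$$\log\frac1{1-|\rho(t)|}\le2\log(W/B)+2\log p+C. \tag{33}$$

**(i)** If $p$ is large and $\Omega(p)\ge2\log(W/B)$, then (33) and Theorem 2(b) give $\Pi(p)\le C\sqrt p$. Otherwise $\Pi(p)\le2(p+KL)\le C\log^3(2+W/B)$. Now apply Jensen's inequality in (32).

For sharpness, take $U_0\equiv\sqrt P$ and fix $W$ and $T$. Every $\rho(t)^n$ is positive definite, so every term of (4) contributes nonnegative power. By Theorem 1 and Vitali's theorem, the coefficient of $\rho$ in $\mathcal S(P,\rho)$ is asymptotic to $\frac{\sqrt\pi}8\sqrt{P/(3\kappa)}$. That term alone gives $\bar P_r(W)\ge c\sqrt P$.

**(ii)** Take $\alpha=1/(3+\eta)$. If $p$ is large and $p^\alpha\ge4\log(W/B)$, then (33) and Theorem 3 give $\Pi(p)\le C$. Otherwise $\Pi(p)\le2(p+KL)\le C\log^{3+\eta}(2+W/B)$.

**(iii), lower bound.** Fix $0<\theta'<\theta$ and $\eta\in(0,1)$, and let $\log(W/B)=(1-\eta)\Omega(\theta'P)$. Split the output according to whether $P_t\le\theta'P$. The first part has total power at most $\theta'P+KL$. The argument for (32) applies to the second part, on which $\Pi(P_t)\le CP_t^{5/6}$ by (33) and Theorem 2(b). The triangle inequality and Jensen's inequality give
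$$\bar P_r(W)\le\Big(\sqrt{\theta'P+KL}+CP^{5/12}\Big)^2<\theta(P+KL)$$
for large $P$. Let $\theta'\uparrow\theta$ and $\eta\downarrow0$.

**(iii), upper bound.** Fix $\theta<\theta'<1$ and $T=1/B$. Put $p=\theta'P$ and $\log(W/B)=(1+\eta)\Omega(p)$. For the constant signal $U_0\equiv\sqrt p$,
$$\bar P_r(W)\ge\int(1-|t|/T)_+\,\mathcal S(p,\rho(t))\,k_{W/2}(t)\,dt .$$
The lags $|t|\le\Omega(p)/W$ carry mass $1-o(1)$. On them $1-\rho(t)\le2B^2t^2$, so Theorem 2(a) applies with $\eta/2$. Elsewhere $|\mathcal S|\le p+KL$. Hence $\bar P_r(W)\ge(1-o(1))p$.

Send this signal with a fixed probability in $(\theta/\theta',1)$. Otherwise send a stronger constant signal, chosen so that the mean power is $P$. Then $\bar P_r(W)\ge\theta(P+KL)$ for large $P$. Let $\theta'\downarrow\theta$ and $\eta\downarrow0$. ∎
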